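# Greedy sequences on spheres have energy and $L^2$ discrepancy of optimal order

Claude

*Autonomous unpublished manuscript*

**Abstract.** Place points on $S^d$, $d\ge2$, one at a time, each maximizing the sum of its distances to the previous points. We prove that the first $N$ points have $L^2$ spherical cap discrepancy of the optimal order $N^{-1/2-1/(2d)}$, for every $N$ and every initial configuration. The best previous bound was the Monte Carlo rate $N^{-1/2}$. More generally, the greedy Riesz $s$-energy has a second term of optimal order in a range containing $-1\le s<0$, and the greedy logarithmic energy equals $I_0N^2-\frac1dN\log N+O(N)$ in every dimension. The proof works on closed manifolds. It gives the optimal Wasserstein rate for greedy Green sequences on surfaces, and the optimal rate of kernel herding for rough Matérn kernels.

## 1. Introduction

A sequence $(a_n)_{n\ge0}$ is *greedy* for a kernel $K$ if, for some $n_*\ge1$ and all $n\ge n_*$, the point $a_n$ minimizes
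$$U_n(x)=\sum_{j<n}K(x,a_j).$$
Ties are broken arbitrarily. The initial points $a_0,\dots,a_{n_*-1}$ are arbitrary, but must be distinct if $K$ is infinite on the diagonal.

Let $\sigma$ be normalized surface measure on $S^d$, and put
$$k_s(x,y)=-|x-y|^{-s}\quad(-2<s<0),\qquad k_0(x,y)=-\log|x-y|,$$
$$I_s=\iint k_s\,d\sigma\,d\sigma,\qquad E_s(N)=\sum_{i,j<N,\ i\ne j}k_s(a_i,a_j).$$
For $s<0$, the minimal energy of $N$ points exceeds $I_sN^2$ by a quantity of order $N^{1+s/d}$. For $s=0$ it equals $I_0N^2-\frac1dN\log N+O(N)$. See [6, §6.4]. The basic question is whether the greedy rule, which never moves a point, does as well.

### Previous results

**The circle.** With one initial point, greedy sequences have an explicit binary structure. Using it, López-García and Wagner [13] and López-García and McCleary [11] found the order of the second term. López-García and Miña-Díaz [12] found higher-order expansions. For arbitrary initial points, Denktaş [10] recently proved the optimal bound $O(\log N)$ for $s=-1$ and for related kernels, by a one-dimensional convexity argument.

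**Higher dimensions.** No explicit structure is known for $d\ge2$. For Riesz exponents $0<s<d$, see [4, 5]. For $s\le0$ the best bounds were as follows.

* For $-2<s<0$, the bound was $E_s(N)-I_sN^2=O(N)$, which is the order for independent random points. It appears in Bilyk, Mastrianni, Matzke and Steinerberger [5], together with the resulting bound $O(N^{-1/2})$ for the $L^2$ cap discrepancy. They gave numerical evidence for a rate at or near $N^{-3/4}$ on $S^2$, and asked what becomes of the circle results in higher dimensions.
* For $s=0$ and $d=2$, Bilyk, Kryvonos, Matzke and Saff [4] proved $E_0(N)\le I_0N^2-cN\log N$ with some $c>0$. For $d\ge3$ the upper bound was $I_0N^2+O(N)$ [5].
* For greedy Green sequences on closed surfaces, Brown and Steinerberger [7] proved the Wasserstein rate $\sqrt{\log N/N}$. They left open whether the logarithm is needed.
* For bounded kernels the greedy rule is known as *kernel herding* [8]. In infinite-dimensional spaces its general error guarantee is $O(N^{-1/2})$ [1, 15].

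### New results

Put $\beta_d=1-d+\sqrt{d^2+1}$. Then $\beta_d>1$ for every $d$, and $\beta_2=\sqrt5-1$.

**Theorem A.** *Let $(a_n)$ be greedy for $k_s$ on $S^d$.*

1. *If $d\ge2$ and $-\beta_d<s<0$, then $E_s(N)-I_sN^2\asymp N^{1+s/d}$.*
2. *If $d\ge1$ and $s=0$, then $E_0(N)=I_0N^2-\frac1dN\log N+O(N)$.*
3. *If $d\ge2$ and $-2<s\le-\beta_d$, then $E_s(N)-I_sN^2=O(N^{1-p})$ for every $p<2/(2d-2-s)$.*
4. *If $d=1$, then $E_s(N)-I_sN^2$ is $\asymp N^{1+s}$ for $-1<s<0$, and is bounded for $-2<s<-1$.*

The $L^2$ cap discrepancy $\operatorname{disc}_2(N)$ is defined by
$$\operatorname{disc}_2(N)^2=\int_{-1}^1\int_{S^d}\Big|\frac{\#\{j<N:a_j\cdot x\ge u\}}N-\sigma\{y:y\cdot x\ge u\}\Big|^2d\sigma(x)\,du .$$
By Stolarsky's identity [16], this is a constant multiple of $N^{-2}(E_{-1}(N)-I_{-1}N^2)$. Since $\beta_d>1$, we obtain the following.

**Corollary B.** *For $d\ge2$, every sequence obtained by greedily maximizing the sum of distances on $S^d$ satisfies $\operatorname{disc}_2(N)\asymp N^{-1/2-1/(2d)}$.*

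No $N$-point sets achieve a smaller order, by Beck [2]. See [3] for a recent construction of point sets with optimal $L^2$ cap discrepancy. Corollary B gives the optimal order along all initial segments of one sequence.

Theorem A follows from two general theorems. Let $M$ be a closed connected Riemannian manifold of dimension $d$, with normalized volume $\sigma$ and geodesic distance $D$. Let $\Lambda=\sqrt{-\Delta}$. A *kernel of order $\alpha$* is the integral kernel $K$ of $\kappa(\Lambda)$, where $\kappa(0)=0$, $\kappa$ is smooth and positive on $(0,\infty)$, and
$$\kappa(\xi)\ge c\,\xi^{-\alpha},\qquad|\kappa^{(j)}(\xi)|\le C_j\,\xi^{-\alpha-j}\qquad(\xi\ge1,\ j\ge0).$$
We always write $\alpha=d+\beta$.

**Theorem C.** *Let $0<\beta<2$ and let $(a_n)$ be greedy for a kernel $K$ of order $d+\beta$. Put $E_N=\sum_{i,j<N}K(a_i,a_j)$.*

1. *If $\beta<\min(d,\beta_d)$, then $E_N\asymp N^{1-\beta/d}$.*
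2. *In all cases, $E_N=O(N^{1-p})$ whenever $0<p\le1$ and $p<\min\big(\frac\beta d,\frac2{2d+\beta-2}\big)$.*

The number $E_N^{1/2}/N$ is the maximum mean discrepancy from $\sigma$. Thus, for $d\ge2$ and $0<\nu\le\frac12$, herding for $\sigma$ with the Matérn kernel $(1-\Delta)^{-\nu-d/2}$ attains the optimal rate $N^{-1/2-\nu/d}$.

**Theorem D.** *Let $K$ be a kernel of order $d$, continuous off the diagonal, with $K=c_K\log(1/D)+O(1)$ and $c_K>0$. Suppose that $\lambda\mapsto\sqrt\lambda\,\kappa(\sqrt\lambda)$ is completely monotone. Then every greedy sequence satisfies*
$$\sum_{i,j<N,\ i\ne j}K(a_i,a_j)=-\frac{c_K}dN\log N+O(N).$$
*This applies to the Green function of a closed surface, and in that case the quadratic Wasserstein distance from $N^{-1}\sum_{j<N}\delta_{a_j}$ to $\sigma$ is $O(N^{-1/2})$.*

We do not determine the sharp order in the range of Theorem A(3).

### Method

The usual argument uses only $U_n(a_n)\le0$. We use the full minimum property, which gives a sign to every Markov generator applied to $U_n$ at $a_n$. In §3 we build energies, localized to prescribed regions and scales, whose first variation is almost such a generator. Each greedy step then dissipates energy near the new point. In §4 we turn this dissipation into an $L^1$ bound for the density fluctuations at typical times. In §§5–6 we show that energy cannot concentrate on small sets. Together these give the $L^2$ bound in §7.

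Freezing coefficients and smearing point charges are classical devices. Global versions of the idea that the potential is shallow unless the energy decreases appear in [7] and [10, §8].

## 2. Notation and standard estimates

From now on $0\le\beta<2$. The case $\beta=0$ means the setting of Theorem D. Rescale the metric so that the nonzero eigenvalues of $\Lambda$ are at least $1$.

Unmarked integrals over $M$ are with respect to $\sigma$, and $S^t$ is the open $t$-neighbourhood of $S$. Sums over $t,t',\ell$ run over $\mathcal D=\{1,\frac12,\frac14,\dots\}$. Constants may depend on $M$, $K$, $n_*$ and auxiliary exponents, and on the initial points if $\beta=0$. They never depend on times, scales, sets, or the function $\rho$ below.

Put $\Phi_t^L(x,y)=t^{-d}(1+D(x,y)/t)^{-L}$, and use the same symbol for the integral operator. For $L>d$ these kernels have bounded integrals, and $\Phi_t^L\Phi_t^L\lesssim\Phi_t^L$. We write $\Phi_t$ in estimates that hold for every large $L$.

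Let $P_t=e^{t^2\Delta}$, with kernel $p_t$, and let $\Pi_b=e^{-b\Lambda}$. Both are Markov operators. The Gaussian heat kernel bounds and subordination give
$$p_t\lesssim\Phi_t\ \ (t\le1),\qquad p_t(x,y)\gtrsim t^{-d}\ \ (D(x,y)\le t),\qquad \Pi_b(x,y)\lesssim\Phi_b^{d+1}(x,y)\ \ (b\le2).\tag{2.1}$$

Write $F\in O_t(B)$ if $F$ is smooth, is supported in $[\frac1{4t},\frac4t]$, and satisfies $|F^{(j)}|\le C_jBt^j$ for all $j$. We use the standard localization theorem for spectral multipliers [9, §3]:
$$F\in O_t(B),\ t\le1\quad\Longrightarrow\quad|F(\Lambda)(x,y)|\lesssim B\,\Phi_t(x,y).\tag{2.2}$$

Fix a real smooth $\varphi$, supported in $[\frac12,2]$, with $\sum_t\varphi(t\xi)^2=1$ for $\xi\ge1$. Fix exponents
$$\beta<\gamma<\min(2,\alpha),\qquad0<\theta<\min(1,2-\gamma),\qquad\chi=\frac{\gamma-\beta}d\in(0,1).$$
If $\beta=0$, take $\gamma=\frac12$.

## 3. Localized energies

For $r>0$ define
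$$w_r(\ell)=\frac{\ell^\theta}{(\ell+r)^{\gamma+\theta}},\qquad\psi_r(\xi)=\int_0^\infty(1-e^{-\ell^2\xi^2})\,w_r(\ell)\frac{d\ell}\ell,\qquad c_0=\int_0^\infty w_1(\ell)\frac{d\ell}\ell .$$
Then $\psi_r(\xi)=r^{-\gamma}\psi_1(r\xi)$. Since $\ell^{-\theta}w_r(\ell)$ decreases and $\ell^\gamma w_r(\ell)$ increases,
$$w_r(t)\le w_r(\ell)\max\{(t/\ell)^\theta,(\ell/t)^\gamma\}.\tag{3.1}$$
Take $\ell=D=D(z,y)$ and sum geometric series, using $\theta<d$. This gives
$$\sum_tw_r(t)\,\Phi_t^L(z,y)\lesssim w_r(D)D^{-d}\qquad(L>d+\gamma).\tag{3.2}$$

**Lemma 1.** *Let $A_{t,r}(\xi)=\varphi(t\xi)\sqrt{\psi_r(\xi)\kappa(\xi)}$. For $t\in\mathcal D$ and $0<r\le r'$,*
$$A_{t,r}\in O_t\big(t^{\alpha/2}(t+r)^{-\gamma/2}\big),\qquad A_{t,r}-A_{t,r'}\in O_t\big(t^{\alpha/2}(t+r)^{-\gamma/2-\theta}(r'-r)^\theta\big).$$
*Also $\varphi(t\xi)(\psi_r\kappa)^{-1/2}\in O_t(t^{-\alpha/2}(t+r)^{\gamma/2})$.*

*Proof.* For $0<g<2$, splitting the integral at $\ell=t+r$ gives
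$$\int_0^\infty\min(1,\ell^2/t^2)\frac{\ell^\theta}{(\ell+r)^{g+\theta}}\frac{d\ell}\ell\asymp(t+r)^{-g}.$$
For $\xi\asymp1/t$ we have $|\partial_\xi^j(1-e^{-\ell^2\xi^2})|\lesssim t^j\min(1,\ell^2/t^2)$, with a matching lower bound when $j=0$. Moreover,
$$0\le w_r(\ell)-w_{r'}(\ell)\lesssim(r'-r)^\theta\ell^\theta(\ell+r)^{-\gamma-2\theta}.$$
Taking $g=\gamma$ and $g=\gamma+\theta$, we obtain
$$\psi_r\asymp(t+r)^{-\gamma},\quad|\psi_r^{(j)}|\lesssim t^j(t+r)^{-\gamma},\quad|(\psi_r-\psi_{r'})^{(j)}|\lesssim t^j(r'-r)^\theta(t+r)^{-\gamma-\theta}.$$
Now apply the chain rule, writing $\sqrt{\psi_r}-\sqrt{\psi_{r'}}=(\psi_r-\psi_{r'})/(\sqrt{\psi_r}+\sqrt{\psi_{r'}})$. ∎

A *scale function* is an $\varepsilon$-Lipschitz function $\rho:M\to(0,1]$, where $\varepsilon\le1$ will be fixed in Lemma 2. Define the weights
$$W_t(x)=t^\alpha(t+\rho(x))^{-\gamma},\qquad V_t(x)=t^\alpha w_{\rho(x)}(t)=W_t(x)\Big(\frac t{t+\rho(x)}\Big)^\theta .$$
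We have $t+\rho(z)\le(t+\rho(x))(1+D(x,z)/t)$. So each weight changes by a factor of at most $(1+D(x,z)/t)^2$ between $x$ and $z$. Such factors are absorbed by $\Phi_t$. In particular, $\Phi_t$ is bounded on $L^2(W_t\,d\sigma)$ and on $L^1(V_t\,d\sigma)$. Lemma 1 gives $A_{t,\rho(x)}\in O_t(W_t(x)^{1/2})$ and
$$A_{t,\rho(x)}-A_{t,\rho(z)}\in O_t\Big(\varepsilon^\theta W_t(z)^{1/2}\Big(\frac t{t+\rho(z)}\Big)^\theta\Big(1+\frac{D(x,z)}t\Big)^3\Big).\tag{3.3}$$

Let $\nu$ be a finite signed measure, with a smooth density if $\beta=0$. Put
$$Z_t(x)=\big(A_{t,\rho(x)}(\Lambda)\nu\big)(x),\qquad Q_\rho(\nu)=\sum_t\int Z_t^2,\qquad\mathcal E_\rho(\nu)=\sum_t\int W_t\,|P_t\nu|^2 .$$
Both sums are finite. The quadratic form $Q_\rho$ is unchanged by adding multiples of $\sigma$ to $\nu$. Its bilinear form satisfies $Q_\rho(\nu,\pi)=\int Q_\rho(\nu,\delta_z)\,d\pi(z)$, where
$$Q_\rho(\nu,\delta_z)=\sum_t\int A_{t,\rho(x)}(\Lambda)(x,z)\,Z_t(x)\,d\sigma(x)$$
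converges uniformly in $z$. Finally, for $h\ge0$ put
$$J_\rho h(z)=\int w_{\rho(z)}(D(z,y))\,D(z,y)^{-d}\,h(y)\,d\sigma(y).$$

**Lemma 2.** *If $\varepsilon$ is small enough, the following hold for every scale function and every $\nu$ as above of total mass zero.*

*(a) $Q_\rho(\nu)\asymp\mathcal E_\rho(\nu)$.*

*(b) If $h\ge0$ and $h-K\nu$ is constant, then for all $z$*
$$Q_\rho(\nu,\delta_z)\le c_0\,\rho(z)^{-\gamma}h(z)-c\,J_\rho h(z),\qquad c>0.$$

*Proof.* (a) Apply (2.2) to $A_{t,\rho(x)}(\xi)e^{t^2\xi^2}$, for each fixed $x$. This gives $|Z_t|\lesssim W_t^{1/2}\Phi_t|P_t\nu|$, hence $Q_\rho\lesssim\mathcal E_\rho$.

For the converse put $\nu^t=\varphi(t\Lambda)^2\nu$. The value $\nu^t(z)$ is obtained by applying the multiplier $\varphi(t\xi)(\psi_{\rho(z)}\kappa)^{-1/2}$ to the function $x\mapsto(A_{t,\rho(z)}(\Lambda)\nu)(x)$. Compare this function with $Z_t(x)$ using (3.3), with $x$ and $z$ interchanged. We get
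$$W_t^{1/2}|\nu^t|\lesssim\Phi_t\big(|Z_t|+\varepsilon^\theta W_t^{1/2}\Phi_t|P_t\nu|\big),$$
and therefore
$$\sum_t\int W_t|\nu^t|^2\lesssim Q_\rho+\varepsilon^{2\theta}\mathcal E_\rho.\tag{3.4}$$

Next write $P_t\nu=\sum_\ell P_t\nu^\ell$. If $\ell\ge t$, then $W_t\le(t/\ell)^{\alpha-\gamma}W_\ell$, so
$$\|W_t^{1/2}P_t\nu^\ell\|_2\lesssim(t/\ell)^{(\alpha-\gamma)/2}\|W_\ell^{1/2}\nu^\ell\|_2 .$$
If $\ell<t$, then $W_t\le(t/\ell)^\alpha W_\ell$, and $P_t$ acts on $\nu^\ell$ as a multiplier in $O_\ell((\ell/t)^L)$ for every $L$. So the same estimate holds with the factor $\ell/t$. Young's inequality for sequences gives $\mathcal E_\rho\lesssim\sum_\ell\int W_\ell|\nu^\ell|^2$. For small $\varepsilon$, the last term of (3.4) is absorbed.

(b) Put $B_{t,r}=A_{t,r}/\kappa$. It obeys the estimates for $A_{t,r}$ with an extra factor $t^{-\alpha}$, and it annihilates constants. Thus
$$Q_\rho(\nu,\delta_z)=\sum_t\iint A_{t,\rho(x)}(\Lambda)(x,z)\,B_{t,\rho(x)}(\Lambda)(x,y)\,h(y)\,d\sigma(y)\,d\sigma(x).$$
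Replace $\rho(x)$ by $r=\rho(z)$ in both kernels. By (2.2) and (3.3), their product changes by at most $C\varepsilon^\theta w_r(t)\Phi_t(z,x)\Phi_t(x,y)$. By (3.2) and $h\ge0$, the total error is at most $C\varepsilon^\theta J_\rho h(z)$.

After the replacement, the sum is
$$\sum_t\varphi(t\Lambda)^2\psi_r(\Lambda)h(z)=\psi_r(\Lambda)h(z)=c_0r^{-\gamma}h(z)-\int_0^\infty P_\ell h(z)\,w_r(\ell)\frac{d\ell}\ell .$$
This holds pointwise, since for fixed $r$ the series converges uniformly and $h$ is continuous. Write out $P_\ell h(z)$ as an integral in $y$, keep only $D(z,y)\le\ell\le2D(z,y)$, and use (2.1). The last integral is then at least $2cJ_\rho h(z)$, with $c>0$ independent of $\varepsilon$. Choose $\varepsilon$ so that $C\varepsilon^\theta\le c$. ∎

## 4. Evolution under the greedy rule

Fix $N\ge n_*$. Let $r_0\in\mathcal D$ satisfy $N^{-1/d}\le r_0<2N^{-1/d}$. If $\beta>0$, put $b=0$. If $\beta=0$, let $0<b\le r_0$ and consider only scale functions $\rho\ge b$. Define
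$$\pi_n=\Pi_b\delta_{a_n},\qquad\nu_n=\sum_{j<n}(\pi_j-\sigma).$$
For $n\ge n_*$ put
$$h_n=\Pi_b\big(U_n-U_n(a_n)\big),\qquad q_n=\int h_n\,d\pi_n,\qquad J_n=\int J_\rho h_n\,d\pi_n,$$
and put $q_n=0$ for $n<n_*$. The greedy rule gives $h_n\ge0$, and $h_n-K\nu_n$ is constant. If $\beta>0$, then $\pi_n=\delta_{a_n}$ and every $q_n$ vanishes.

Expanding $Q_\rho(\nu_n+\pi_n)$ and using Lemma 2(b), we get the basic inequality
$$Q_\rho(\nu_{n+1})+2cJ_n\le Q_\rho(\nu_n)+Q_\rho(\pi_n)+2c_0(\min\rho)^{-\gamma}q_n\qquad(n\ge n_*).\tag{4.1}$$
With Cauchy–Schwarz for the initial points, it follows that for all $n$
$$Q_\rho(\nu_n)\le n_*\sum_{j<n}Q_\rho(\pi_j)+2c_0(\min\rho)^{-\gamma}\sum_{j<n}q_j.\tag{4.2}$$

Put
$$f_n=\int\rho^{\beta-\gamma}d\pi_n,\qquad\mathcal N=\int\rho^{\beta-\gamma},\qquad\mathcal M=\int\rho^{\beta-\gamma-d}\ \ge\mathcal N.$$
For each $\eta>0$,
$$Q_\rho(\pi_n)\lesssim f_n\quad(\beta>0),\qquad Q_\rho(\pi_n)\lesssim\int\rho^{-\gamma}(\rho/b)^\eta\,d\pi_n\quad(\beta=0).\tag{4.3}$$
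Indeed, for $\beta>0$, (2.2) gives the bound $\sum_tt^\beta(t+\rho(a_n))^{-\gamma}\lesssim\rho(a_n)^{\beta-\gamma}$. For $\beta=0$, applying (2.2) to $A_{t,r}(\xi)e^{-b\xi}$ gives the bound
$$\sum_t(t+\rho(a_n))^{-\gamma}\min(1,t/b)\lesssim\rho(a_n)^{-\gamma}\log(2\rho(a_n)/b).$$
By (2.1), at least half of the mass of $\pi_n$ lies within distance $Cb$ of $a_n$, and there $\rho\asymp\rho(a_n)$. This proves (4.3).

In the next two lemmas $I=\{n_0,\dots,n_1-1\}$ and $Q_I=Q_\rho(\nu_{n_0})+Q_\rho(\nu_{n_1})$.

**Lemma 3.** $\displaystyle\sum_{n\in I}f_n\lesssim|I|\,\mathcal N+(Q_I\mathcal M)^{1/2}$.

*Proof.* Let $g_t=t^{\beta-\gamma}\mathbf 1_{\{t/2\le\rho\le3t\}}$. If $t\le\rho(z)<2t$, then $g_t=t^{\beta-\gamma}$ on the ball of radius $t/2$ about $z$. So $\rho^{\beta-\gamma}\lesssim\sum_tP_tg_t$ by (2.1), and
$$\sum_{n\in I}f_n\lesssim\sum_t\int g_t\,\big(|I|+P_t\nu_{n_1}-P_t\nu_{n_0}\big).$$
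We have $\sum_tg_t\lesssim\rho^{\beta-\gamma}$ and $\sum_tg_t^2/W_t\lesssim\rho^{\beta-\gamma-d}$. Apply Cauchy–Schwarz and Lemma 2(a). ∎

The dissipation $J_n$ measures fluctuations near the new point. The next lemma shows that, after averaging in time, it controls fluctuations on all of $M$. Put
$$P_t^*\nu(x)=\sup_{D(x,y)<t}|P_t\nu(y)|,\qquad\mathcal L_\rho(\nu)=\sum_t\int V_t\,P_t^*\nu .$$

**Lemma 4.** *If $n_0\ge n_*$, then*
$$\sum_{n\in I}\mathcal L_\rho(\nu_n)\lesssim Q_I+\sum_{n\in I}(J_n+f_n+\mathcal N).$$

*Proof.* Since $P_t=P_{\sqrt3t/2}P_{t/2}$, we have $P_t^*\nu\lesssim\Phi_t|P_{t/2}\nu|$. Also $V_t\asymp V_{t/2}$. Hence $\mathcal L_\rho(\nu)\lesssim\sum_t\int V_t|P_t\nu|$.

Fix $x$ and $t$. Put $y_n=P_t\nu_n(x)$ and $g_n=P_t\pi_n(x)\ge0$, so that $y_{n+1}=y_n+g_n-1$. The derivative $2|y|$ of $y|y|$ is $2$-Lipschitz. Taylor's formula therefore gives
$$2|y_n|\le y_n|y_n|-y_{n+1}|y_{n+1}|+2|y_n|g_n+g_n^2+1.$$
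Multiply by $V_t(x)$, integrate in $x$, and sum over $t$ and $n\in I$.

The telescoping terms contribute $O(Q_I)$, by $V_t\le W_t$ and Lemma 2(a). We have $g_n^2\le\int p_t(x,z)^2d\pi_n(z)$ and $\sum_tt^\beta w_r(t)\lesssim r^{\beta-\gamma}$. So the last two terms contribute $O(f_n+\mathcal N)$ for each $n$.

For the remaining term, write $P_t\nu_n=\sum_\ell F_\ell(\Lambda)h_n$, where
$$F_\ell(\xi)=\varphi(\ell\xi)^2e^{-t^2\xi^2}/\kappa(\xi)\in O_\ell\big(\ell^{-\alpha}\min(1,\ell/t)^L\big)\quad\text{for every }L.$$
Summing (2.2) over $\ell$ gives $|P_t\nu_n|\lesssim t^{-\alpha}\Phi_t^{d+\alpha}h_n$. Consequently
$$\sum_t\int V_t\,|P_t\nu_n|\,P_t\pi_n\lesssim\int\sum_tw_{\rho(z)}(t)\,(\Phi_t^{d+\alpha}h_n)(z)\,d\pi_n(z)\lesssim J_n,$$
by (3.2) and $\alpha>\gamma$. ∎

**The scale function of a set.** Given $t\in\mathcal D$ and a nonempty Borel set $S$, put
$$\rho(x)=\min\{1,\ t+\varepsilon D(x,S)\},\qquad u=\sigma(S^t).\tag{4.4}$$
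Then $t^d\lesssim u\le1$. A maximal $2t$-separated subset of $S$ has $O(ut^{-d})$ points. Hence
$$\sigma\big(\{\rho<2\ell\}^\ell\big)\lesssim\min\{1,u(\ell/t)^d\}\qquad(t\le\ell\le1).\tag{4.5}$$
Summing over dyadic $\ell$ and using $0<\gamma-\beta<d$, we obtain
$$t^\gamma\mathcal N\lesssim t^\beta u^\chi,\qquad t^\gamma\mathcal M\lesssim t^{\beta-d}u.\tag{4.6}$$
Since $\rho=t$ on $S$, Lemma 2(a) also gives
$$t^\alpha\int_S|P_t\nu_n|^2\lesssim t^\gamma Q_\rho(\nu_n).\tag{4.7}$$

## 5. Energy does not concentrate: the case $\beta>0$

**Lemma 5.** *Let $\beta>0$, let $\rho$ be a scale function, and put $Q^*=\max_{n\le N}Q_\rho(\nu_n)$. There is a constant $C_1$ with the following property. If $Q^*\ge C_1\mathcal M$, then $Q^*\lesssim N\mathcal N$, and some $n\le N$ satisfies*
$$Q_\rho(\nu_n)\ge Q^*/2,\qquad\mathcal L_\rho(\nu_n)\lesssim\mathcal N.$$

*Proof.* By (4.3) and Lemma 3, every interval $I\subset[0,N)$ satisfies
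$$\sum_{n\in I}\big(Q_\rho(\pi_n)+f_n\big)\le C|I|\mathcal N+CC_1^{-1/2}Q^*.\tag{5.1}$$
Let the maximum $Q^*$ be attained at $n_1$. For large $C_1$, (4.2) and (5.1) give $n_1\ge c'Q^*/\mathcal N$. This proves the first claim.

Put $\tau=\lfloor c''Q^*/\mathcal N\rfloor$, where $c''=\min(c'/2,1/(4C))$. Since $Q^*/\mathcal N\ge C_1$, we may enlarge $C_1$ so that $\tau\ge n_*$ and $CC_1^{-1/2}\le\frac14$. Then $I=[n_1-\tau,n_1)$ consists of greedy steps, and the right side of (5.1) is at most $Q^*/2$.

By (4.1), $Q_\rho(\nu_n)\ge Q^*/2$ throughout $I$, and $\sum_IJ_n\lesssim Q^*$. Lemma 4 now gives $\sum_I\mathcal L_\rho(\nu_n)\lesssim Q^*\lesssim\tau\mathcal N$. Choose $n\in I$ with the smallest term. ∎

**Proposition 6.** *Let $\beta>0$ and $0<p\le1$. Suppose that $\eta,\delta>0$ satisfy*
$$\eta\le\beta-pd,\qquad\eta+d\delta\le\min\{\beta,\ \gamma-p(2d+\beta-\gamma)\}.\tag{5.2}$$
*Then for all $n\le N$, $t\in\mathcal D$ and Borel sets $S$,*
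$$t^\alpha\int_S|P_t\nu_n|^2\lesssim N^{1-p}\,t^\eta\,\sigma(S^t)^\delta .$$

*Proof.* Let $X$ be the least number such that
$$t^\alpha\int_S|P_t\nu_n|^2\le X\,t^\eta\sigma(S^t)^\delta\qquad\text{for all }n\le N,\ t,\ S.\tag{5.3}$$
By (4.2), (4.3) and Lemma 2(a) with $\rho\equiv t$, the left side is $O(Nt^\beta)$. Since $\eta+d\delta\le\beta$, the number $X$ is finite.

Choose a time, a scale $t$ and a nonempty set $S$ for which the left side of (5.3) is at least half of the right side. Define $\rho$ and $u$ by (4.4), and put $H=Xt^\eta u^\delta$. Then $H\lesssim Nt^\beta$. Also $H\lesssim t^\gamma Q^*$, by (4.7).

*Case 1: $Q^*<C_1\mathcal M$.* Then $H\lesssim t^{\beta-d}u$ by (4.6). A geometric mean with $H\lesssim Nt^\beta$ gives
$$H\lesssim N^{1-p}t^{\beta-pd}u^p.\tag{5.4}$$

*Case 2: $Q^*\ge C_1\mathcal M$.* Lemma 5 and (4.6) give
$$H\lesssim Nt^\beta u^\chi.\tag{5.5}$$
They also give a time $n\le N$ such that $\nu=\nu_n$ satisfies
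$$t^\gamma\mathcal E_\rho(\nu)\gtrsim H,\qquad t^\gamma\mathcal L_\rho(\nu)\lesssim t^\beta u^\chi.\tag{5.6}$$

We first show that a fixed fraction of this energy lies at scales comparable to $t$. In the sum defining $t^\gamma\mathcal E_\rho(\nu)$, split the integral at scale $t'$ over the sets
$$G=\{x:\ \ell\le\max(t',\rho(x))<2\ell\},\qquad\ell\in\mathcal D,\quad\ell\ge\max(t,t').$$
By (5.3) and (4.5), the piece indexed by $(t',\ell)$ is at most
$$(t/\ell)^\gamma\,t'^\alpha\int_G|P_{t'}\nu|^2\lesssim H\,(t'/\ell)^\eta\,(t/\ell)^{\gamma-\eta-d\delta}.$$
Both exponents are positive, so these bounds are summable. The pieces add up to at least $cH$. Hence there is a pair with $t'\asymp\ell\asymp t$ and
$$t'^\alpha\int_G|P_{t'}\nu|^2\ge c_1H.$$

On $G^{t'}$ we have $\rho\asymp t$, so $t^\gamma V_{t'}\asymp t'^\alpha$. By (5.6),
$$t'^\alpha\int_{G^{t'}}P_{t'}^*\nu\le B:=C_2t^\beta u^\chi.$$
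Put $\lambda=c_1H/(2B)$ and $S'=\{x\in G:|P_{t'}\nu(x)|>\lambda\}$. Then
$$t'^\alpha\int_{S'}|P_{t'}\nu|^2\ge c_1H-\lambda B=\tfrac12c_1Xt^\eta u^\delta.$$
Applying (5.3) to $S'$ and cancelling $X$, we find $\sigma((S')^{t'})\gtrsim u$. On the other hand, $P_{t'}^*\nu>\lambda$ on $(S')^{t'}$, so $\sigma((S')^{t'})\le B/(\lambda t'^\alpha)$. Together these give
$$H\lesssim\frac{B^2}{t^\alpha u}\asymp t^{\beta-d}u^{2\chi-1}.$$
A geometric mean with (5.5) yields
$$H\lesssim N^{1-p}t^{\beta-pd}u^{\chi-p(1-\chi)}.\tag{5.7}$$

The right sides of (5.4) and (5.7) are both $O(N^{1-p}t^\eta u^\delta)$ for $t^d\lesssim u\le1$. Indeed, it suffices to check $u=1$ and $u=t^d$, and these cases are the conditions (5.2). Thus $X\lesssim N^{1-p}$. ∎

## 6. Energy does not concentrate: the case $\beta=0$

Here smearing creates the errors $q_n$, which we bound first. Let $K_b=K-\Pi_{2b}K$.

**Lemma 7.** *For $0<b\le r_0$,*
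$$-CNb/r_0\le\sum_{i,j<N,\ i\ne j}K_b(a_i,a_j)\le C,\qquad\sum_{n<N}q_n\lesssim1+Nb/r_0.$$

*Proof.* As a function of $\lambda=\xi^2$, the multiplier of $K_b$ is
$$F(\lambda)=\sqrt\lambda\,\kappa(\sqrt\lambda)\int_0^{2b}e^{-v\sqrt\lambda}\,dv.$$
It is completely monotone, being a product of two such functions, and it tends to $0$ at infinity. By Bernstein's theorem, $F(\lambda)=\int e^{-v\lambda}dg(v)$ for a positive measure $g$ on $(0,\infty)$. For $t\le1$,
$$g((0,t^2])\le eF(t^{-2})\lesssim bt^{d-1},\qquad\int e^{-v}dg(v)=F(1)\lesssim b.$$
Off the diagonal, $K_b=\int(p_{\sqrt v}-1)\,dg(v)$.

The sum $\sum_{i\ne j}(p_{\sqrt v}(a_i,a_j)-1)$ is at least $-N^2$. By positive definiteness it is also at least $-\sum_i(p_{\sqrt v}(a_i,a_i)-1)$. The latter is at least $-CNv^{-d/2}$ for $v\le1$, and at least $-CNe^{-v}$ for $v\ge1$. Hence
$$-\sum_{i\ne j}K_b(a_i,a_j)\lesssim N^2br_0^{d-1}+N\sum_{t\ge r_0}\frac bt+Nb\lesssim\frac{Nb}{r_0}.$$

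For $n\ge n_*$ we have $0\le q_n=-\sum_{j<n}K_b(a_n,a_j)$. So $\sum_{i\ne j}K_b(a_i,a_j)+2\sum_nq_n$ equals the sum of $K_b$ over pairs of distinct initial points. This is at most a constant, because $K_b\le K-\inf K$. Both claims follow. ∎

**Proposition 8.** *Let $\beta=0$, $b=r_0$ and $\delta=\chi/4$. For every sufficiently small $\eta>0$, and all $n\le N$, $t\in\mathcal D$ and Borel sets $S$,*
$$t^d\int_S|P_t\nu_n|^2\lesssim N\big[(t/r_0)^\eta\sigma(S^t)^\delta+\min(1,r_0/t)\big].$$

*Proof.* Write $Q_r$ for $Q_\rho$ with $\rho\equiv r$. By (4.2), (4.3) and Lemma 7,
$$r^\gamma Q_r(\nu_n)\lesssim N(r/r_0)^\eta\qquad(r_0\le r\le1).\tag{6.1}$$
With Lemma 2(a), the case $r=r_0$ proves the proposition for $t<r_0$.

Let $t\ge r_0$ and $S\neq\emptyset$, and define $\rho,u$ by (4.4). Then $t^{-d}\le N$ and $Nu\gtrsim1$. We apply §4 with the smaller smearing radius $b'=r_0u$, and mark the resulting objects with primes. Lemma 7 gives $\sum q_n'\lesssim Nu$. Put
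$$e=t^\gamma\max_{n\le N}Q_\rho(\nu_n'),\qquad F=\sum_{n<N}\int(t/\rho)^\gamma d\pi_n'\ \le N.$$
For $\eta\le\gamma/2$, (4.2), (4.3) and Cauchy–Schwarz give
$$e\lesssim Nu+(t/b')^\eta\sum_{n<N}\int(t/\rho)^{\gamma/2}d\pi_n'\le Nu+(t/b')^\eta(NF)^{1/2}.\tag{6.2}$$
In particular $e\lesssim N(t/b')^\eta$. Lemma 3, (4.6) and $\chi\le\frac12$ then give
$$F\lesssim Nu^\chi+(e\,t^{-d}u)^{1/2}\lesssim N(t/b')^\eta u^\chi.$$
Insert this in (6.2) and use (4.7). For $\eta\le\chi/8$ we get
$$t^d\int_S|P_t\nu_n'|^2\lesssim N(t/b')^{2\eta}u^{\chi/2}\le N(t/r_0)^{2\eta}u^{\chi/4}.$$

It remains to compare $\nu_n$ with $\nu'_n$. Since $b'\le r_0\le t$,
$$|e^{-r_0\xi}-e^{-b'\xi}|\,e^{-t^2\xi^2}\lesssim(r_0/t)\,e^{-t^2\xi^2/4}e^{-r_0\xi}.$$
Parseval's identity, Lemma 2(a) and (6.1) with $r=t$ give
$$t^d\int|P_t(\nu_n-\nu_n')|^2\lesssim(r_0/t)^2\,t^d\int|P_{t/2}\nu_n|^2\lesssim Nr_0/t.$$
Add the two estimates and rename $2\eta$ as $\eta$. ∎

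## 7. Summing over scales

Propositions 6 and 8 lose a small power of $t/r_0$. We remove this loss by comparing consecutive scales, with an additive error that is summable.

**Proposition 9.** *Let $0\le\beta<\min(d,\beta_d)$, and take $b=r_0$ if $\beta=0$. Then*
$$\langle\nu_N,K\nu_N\rangle\lesssim\mathsf E:=Nr_0^\beta\asymp N^{1-\beta/d}.$$

*Proof.* For $r\in\mathcal D$ with $r\ge r_0$, put $R=r/r_0$ and
$$T_r(n)=r^\gamma Q_r(\nu_n)=\langle\nu_n,\psi_1(r\Lambda)K\nu_n\rangle.$$

*Step 1: the available bounds.* There is $\delta>0$ such that, for all sufficiently small $\eta>0$ and all $n\le N$,
$$t^\alpha\int_S|P_t\nu_n|^2\lesssim\mathsf E\big[(t/r_0)^\eta\sigma(S^t)^\delta+\min(1,r_0/t)\big],\tag{7.1}$$
$$T_r(n)\lesssim\mathsf ER^\eta,\qquad\sum_{j<N}q_j\lesssim\mathsf E.\tag{7.2}$$
For $\beta=0$ this was proved in §6.

For $\beta>0$, the condition $\beta<\beta_d$ is equivalent to $\beta(2d+\beta-2)<2d$. Hence
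$$\gamma-\frac\beta d(2d+\beta-\gamma)>0$$
when $\gamma$ is close enough to $\min(2,\alpha)$. (If $\alpha<2$, the left side tends to $d$ as $\gamma\to\alpha$.) Fix such a $\gamma$. Then Proposition 6 applies with $p=(\beta-\eta)/d$ and a fixed small $\delta$. It gives (7.1) without the last term. Taking $S=M$ and summing with the weights $(1+t/r)^{-\gamma}$ gives (7.2).

Decrease $\delta$ so that $\alpha\delta<\theta(1-\delta)$. Since $\beta<d$, we can then fix $\eta$ so small that
$$\eta\le\theta,\qquad\eta<\gamma(1-\delta),\qquad2\eta\le\delta(d-\beta-7\eta).\tag{7.3}$$
Define
$$T_r^\sharp(n)=T_r(n)-2c_0\sum_{j<n}q_j,\qquad e_r=\max_{0\le n\le N}T_r^\sharp(n)\ge0.$$
We claim that
$$e_r\le e_{r/2}+C\,\mathsf ER^{-\eta}\qquad(2r_0\le r\le1).\tag{7.4}$$

*Step 2: a good time.* Take $\rho\equiv r$. By (4.3),
$$r^\gamma\big(Q_r(\pi_n)+f_n+\mathcal N\big)\lesssim r^\beta R^\eta.$$
Put $\tau=\lceil NR^{-\beta-2\eta}\rceil$. Since $R^d\le N$ and $\beta+2\eta\le d$, we have $\tau\asymp NR^{-\beta-2\eta}$. Thus $\tau r^\beta R^\eta\asymp\mathsf ER^{-\eta}$.

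Let $e_r$ be attained at $n_1$. If $n_1<n_*+\tau$, then (4.2) gives $e_r\lesssim\mathsf ER^{-\eta}$, and (7.4) holds. Otherwise put $I=[n_1-\tau,n_1)$. By (4.1),
$$e_r\le T_r^\sharp(n)+C\,\mathsf ER^{-\eta}\qquad(n\in I).\tag{7.5}$$
By (4.1) and (7.2), $r^\gamma\sum_IJ_n\lesssim\mathsf ER^\eta$. Lemma 4 then gives $r^\gamma\sum_I\mathcal L_r(\nu_n)\lesssim\mathsf ER^\eta$. So for some $n\in I$, writing $\nu=\nu_n$ and $v_t=w_1(t/r)$, we have
$$\sum_tv_t\,t^\alpha\int P_t^*\nu=r^\gamma\mathcal L_r(\nu)\lesssim\mathsf ER^\eta/\tau\asymp r^\beta R^{3\eta}.\tag{7.6}$$

*Step 3: comparing the scales $r$ and $r/2$ at that time.* By (3.1) and $\gamma<2$,
$$\psi_1(x)-\psi_1(x/2)=\int_0^\infty\big(e^{-\ell^2x^2/4}-e^{-\ell^2x^2}\big)w_1(\ell)\frac{d\ell}\ell\lesssim w_1(1/x).$$
For each $\xi\ge1$ there is $t\in\mathcal D$ with $\frac12<t\xi\le1$. Comparing multipliers therefore gives
$$T_r(n)-T_{r/2}(n)\lesssim\sum_tv_t\,t^\alpha\int|P_t\nu|^2.\tag{7.7}$$

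Put $\lambda=NR^{-\beta-4\eta}$ and $S_t=\{|P_t\nu|>\lambda\}$. By (7.6), the complements of the sets $S_t$ contribute at most $C\lambda r^\beta R^{3\eta}=C\,\mathsf ER^{-\eta}$ to (7.7).

By (7.6), Chebyshev's inequality and $Nr^d\ge R^d$,
$$\sigma\big((S_t)^t\big)\lesssim v_t^{-1}(r/t)^\alpha R^{-(d-\beta-7\eta)}.$$
By (7.1), the sets $S_t$ therefore contribute at most a constant times
$$\mathsf E\,R^{\eta-\delta(d-\beta-7\eta)}\sum_tv_t^{1-\delta}(t/r)^{\eta-\alpha\delta}+\mathsf E\sum_tv_t\min(1,r_0/t).$$
We have $v_t\le\min\{(t/r)^\theta,(r/t)^\gamma\}$. The first sum is bounded, by the choice of $\delta$ and $\eta$. The second is $O(R^{-\theta})$, since $\theta<1$. By (7.3), the total is $O(\mathsf ER^{-\eta})$.

Thus $T_r^\sharp(n)\le T_{r/2}^\sharp(n)+C\,\mathsf ER^{-\eta}$. With (7.5), this proves (7.4).

*Step 4: conclusion.* By (7.2), $e_{r_0}\lesssim\mathsf E$. Summing (7.4) over dyadic $r$ gives $e_1\lesssim\mathsf E$. Hence $T_1(N)\lesssim\mathsf E$. Finally, $\psi_1(\xi)\ge\psi_1(1)>0$ for $\xi\ge1$, so $\langle\nu_N,K\nu_N\rangle\lesssim T_1(N)$. ∎

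## 8. Proofs of the theorems

**Proof of Theorem C.** Here $E_N=\langle\nu_N,K\nu_N\rangle$, so the upper bound in (1) is Proposition 9.

The lower bound holds for arbitrary points. Take $t=cN^{-1/d}$ with $c$ small. Positivity of the heat kernel and (2.1) give $\int|P_t\nu_N|^2\ge c'Nt^{-d}-N^2\ge N^2$. Since $\kappa(\xi)\gtrsim t^\alpha e^{-2t^2\xi^2}$ for $\xi\ge1$, we get $E_N\gtrsim t^\alpha N^2\asymp N^{1-\beta/d}$.

For (2), take $\gamma$ close enough to $\min(2,\alpha)$ that $p<\gamma/(2d+\beta-\gamma)$. This is possible also when $\alpha<2$, because the fraction then tends to $\alpha/d>1$. Now (5.2) holds for small $\eta$ and $\delta$. Proposition 6 with $S=M$ gives
$$E_N\lesssim\sum_tt^\alpha\int|P_t\nu_N|^2\lesssim N^{1-p}\sum_tt^\eta\lesssim N^{1-p}.\qquad∎$$

**Proof of Theorem D.** With $b=r_0$,
$$\sum_{i\ne j}K(a_i,a_j)=\sum_{i\ne j}K_b(a_i,a_j)+\langle\nu_N,K\nu_N\rangle-\sum_i(\Pi_{2b}K)(a_i,a_i).$$
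The first two terms on the right are $O(N)$, by Lemma 7 and Proposition 9. By (2.1),
$$\int\Pi_{2b}(x,y)\,\big|\log(D(x,y)/b)\big|\,d\sigma(y)=O(1).$$
Hence $(\Pi_{2b}K)(x,x)=c_K\log(1/b)+O(1)=\frac{c_K}d\log N+O(1)$, uniformly in $x$. This proves the expansion.

The Green function of a surface has a logarithmic singularity and $\kappa(\xi)=c\xi^{-2}$, so it satisfies the hypotheses. Let $\mu=N^{-1}\sum_{j<N}\delta_{a_j}$, and let $\mathsf W$ denote the quadratic Wasserstein distance. By (2.1), $\mathsf W(\mu,P_{r_0}\mu)\lesssim r_0$. Peyre's inequality [14] states that $\mathsf W(\mu',\sigma)\le2\|\Lambda^{-1}(\mu'-\sigma)\|_{L^2(\sigma)}$ for probability measures $\mu'$. Since $e^{-r_0^2\xi^2}\lesssim e^{-r_0\xi}$, it gives
$$\mathsf W(P_{r_0}\mu,\sigma)\lesssim N^{-1}\langle\nu_N,K\nu_N\rangle^{1/2}\lesssim N^{-1/2}.$$
As $r_0\asymp N^{-1/2}$, the triangle inequality finishes the proof. ∎

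**Proof of Theorem A.** The kernel $K=k_s-I_s$ has the same greedy sequences as $k_s$. On spherical harmonics of degree $k\ge1$ we have $\xi^2=k(k+d-1)$. By the Funk–Hecke formula, $K$ acts on them by the classical eigenvalue
$$c_{s,d}\,\frac{\Gamma(k+s/2)}{\Gamma(k+d-s/2)},\qquad c_{s,d}>0,\quad-2<s\le0.$$
Substitute $k=\sqrt{\xi^2+(d-1)^2/4}-(d-1)/2$. Stirling's formula in a sector and Cauchy's estimates show that the result satisfies the symbol bounds with $\alpha=d-s$. Its values below the first nonzero eigenvalue may be chosen freely. So $K$ is a kernel of order $d+\beta$ with $\beta=-s$.

For $s<0$ we have $k_s(x,x)=0$, so $E_N=E_s(N)-I_sN^2$. Parts (1), (3) and (4) follow from Theorem C. For (1), note that $\beta_d<d$ when $d\ge2$. For (3), note that $2/(2d+\beta-2)\le\beta/d$ when $\beta\ge\beta_d$. For $d=1$ and $1<\beta<2$, take $p=1$.

For $s=0$, put $\lambda=\xi^2$ and use $(k+i)(k+d-1-i)=\lambda+i(d-1-i)$. This gives
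$$\sqrt\lambda\,\kappa(\sqrt\lambda)=c_{0,d}\prod_{i=1}^{d-1}\big(\lambda+i(d-1-i)\big)^{-1/2},$$
which is completely monotone. Theorem D applies with $c_K=1$. Since $\sum_{i\ne j}K(a_i,a_j)=E_0(N)-I_0N(N-1)$, part (2) follows. ∎
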